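\documentclass[aps,prc,preprint,showpacs]{revtex4-2}
\usepackage{amsmath}
\newcommand{\jpsi}{{J/\psi}}
\newcommand{\psip}{{\psi^\prime}}
\newcommand{\stot}{\sigma_{\rm tot}}
\newcommand{\sabs}{\sigma_{\rm abs}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{$J/\psi$ total cross section and formation time from charmonium
suppression in $pA$ collisions: potential-independent relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The absorption of a color neutral $c\bar c$ pair, created at a point inside a
nucleus, is studied with all charmonium channels, all orders of multiple
scattering and an unspecified binding potential. At large Lorentz factor
$\gamma$ the suppression factors obey
$1-S_\psip/S_\jpsi\simeq
\Delta M\,\Delta_\chi\,\stot^{\jpsi N}(A-1)/(3\pi f\gamma^2)$,
where $\Delta M$ and $\Delta_\chi$ are the measured $2S$ and $1P$ excitation
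energies. The quark mass and the nuclear density drop out. The potential enters
only through the number $f$, for which we prove $0.78\le f\le1$. An exact sum
rule for the area under the suppression curve gives a $\jpsi$ formation time of
$0.11$--$0.15$~fm/$c$, against $0.21$~fm/$c$ for two channels with the same
definition. Present data do not yet yield a precise value of
$\stot^{\jpsi N}$.
\end{abstract}

\pacs{24.85.+p, 14.40.Pq, 12.39.Pn}
\maketitle

A fast $c\bar c$ pair produced in a $pA$ collision crosses much of the nucleus
before it has become a $\jpsi$ or a $\psip$. What can its absorption tell us
about the cross section of the finished meson? How long does the formation
take, and is this time the same for the two mesons? Do the answers depend on
the force which one assumes between the quarks? He, H\"ufner and
Kopeliovich~\cite{hhk} approached these problems with two coupled
channels~\cite{hk}. To first order in the nuclear density they derived an
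effective absorption cross section
\begin{equation}
\sabs(\tau)=\Sigma_\infty-(\Sigma_\infty-\Sigma_0)\cos(\Delta M\,\tau),
\qquad \Delta M=M_\psip-M_\jpsi
\label{two}
\end{equation}
(we choose the sign so that $\sabs(0)=\Sigma_0$). A fit to preliminary E866
data, corrected for feed-down with model radii, led to
$\stot^{\jpsi N}=2.8\pm0.3$~mb and $\stot^{\psip N}=10.5\pm3.6$~mb. The two
mesons were given the same formation time, and the errors due to the
approximations were left open.

Other treatments fix the time dependence in other ways. The growth of the cross
section is postulated to be linear or quadratic in
time~\cite{flfs,bo,arleo}, or a formation time is taken from $e^+e^-$
data~\cite{kt} or from a parametrization of $pA$ data~\cite{ffm}. All channels
and all rescatterings are included in the solution for an oscillator
potential~\cite{kz,gm}, and in recent Green function calculations of
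photoproduction with particular realistic potentials~\cite{nemchik}. In this
letter we keep all channels and all rescatterings and leave the potential
unspecified. The relation between suppression and total cross section, and the
formation time, then follow from the measured charmonium masses to within
$\pm12\%$ in the one remaining factor.

We consider the suppression of directly produced charmonia,
\begin{equation}
S_\psi(\gamma)=\frac{d\sigma(pA\to\psi X)}{A\,d\sigma(pN\to\psi X)}\ ,
\end{equation}
as a function of their Lorentz factor in the target frame. As in
Ref.~\cite{hhk}, a color neutral pair is created instantaneously on one of the
nucleons. In its rest frame it evolves according to~\cite{kz}
\begin{equation}
i\frac{d\Psi}{d\tau}=\Big[H-\frac i2\,\gamma\rho(\gamma\tau)\,\hat\sigma\Big]\Psi,
\qquad H=\frac{p^2}{m}+V(r),\qquad \hat\sigma=C\,r_T^2 .
\label{evol}
\end{equation}
Here $m$ is the quark mass, and $\rho(l)$ is the density of the other $A-1$
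nucleons at the distance $l$ from the production point. The confining potential
$V$ is smooth for $r>0$ and nondecreasing. It grows at most linearly, and near
the origin $V=-\alpha_c/r+V_0+V_1r+\dots$ with arbitrary coefficients. The
$S$ states $|n\ra$ have masses $M_n$, real wave functions $\psi_n$ and total
cross sections $\sigma_{nn}=\la n|\hat\sigma|n\ra$, where $n=0$ is the $\jpsi$
and $n=1$ the $\psip$. The initial state $\phi$ is pointlike unless stated
otherwise. Let ${\cal A}_n$ be the amplitude to find $|n\ra$ behind the nucleus,
divided by its value for $\rho=0$. Then $S_n$ is the average of
$W_n=|{\cal A}_n|^2$ over the production point.

We first state the results. Let $\Delta_\chi$ be the distance from the $\jpsi$
to the center of gravity of the $\chi_c(1P)$ states, and define
\begin{equation}
K=\frac Cm,\qquad f=\frac13\,m\Delta_\chi\la0|r^2|0\ra,
\qquad\mbox{so that}\qquad
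\stot^{\jpsi N}=\frac{2fK}{\Delta_\chi}\ .
\label{def}
\end{equation}
For $\gamma\to\infty$ we find
\begin{equation}
1-\frac{S_\psip}{S_\jpsi}=
\frac{\Delta M\,\Delta_\chi\,\stot^{\jpsi N}}{3\pi f}\;\frac{A-1}{\gamma^2}
\left[1+\frac{4\alpha_c}{45}\sqrt{\frac{m}{2\pi\gamma}}\;\overline{d^{1/2}}
+O(\gamma^{-3/2})\right],
\label{main}
\end{equation}
where the bar denotes the average over the distance $d$ between two nucleons of
the target. The second result involves no expansion in $1/\gamma$. In the limit
of a small initial wave packet, and at fixed $C$,
\begin{equation}
\int_0^\infty d\gamma\,\ln\frac{S_\jpsi(\infty)}{S_\jpsi(\gamma)}
\ \le\ \frac{\Delta_\chi\,\stot^{\jpsi N}}{4f}\,(A-1)\,\overline{d^{-1}}\ ,
\label{area}
\end{equation}
with equality to first order in the density. Finally, the number $f$ satisfies
\begin{equation}
\frac{2(p+3)^2}{3(p+1)(p+5)}\le f\le1,
\qquad p(p+1)=\frac{2\Delta M}{\Delta M-\Delta_\chi},\quad p>0 .
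\label{fbound}
\end{equation}
The masses~\cite{pdg} give $\Delta M=589$~MeV and $\Delta_\chi=428$~MeV, hence
$p=2.25$ and $0.78\le f\le1$. The upper bound in Eq.~(\ref{fbound}) is due to
Bertlmann and Martin~\cite{bm}. To our knowledge the lower bound and
Eqs.~(\ref{main}) and (\ref{area}) are new.

We begin the derivation with the first order in the density. For any spherical
initial state, Eq.~(\ref{evol}) gives
$W_n=1-\int_0^\infty dl\,\rho(l)\,\sabs^n(l/\gamma)$, where
\begin{equation}
\sabs^n(\tau)=\frac{2C}{3}\,{\rm Re}\,\la r^2\ra_n\ ,\qquad
\la O\ra_n\equiv\frac{\la n|O\,e^{-iH\tau}|\phi\ra}{\la n|e^{-iH\tau}|\phi\ra}\ .
\label{sabs}
\end{equation}
These averages obey $d\la O\ra_n/d\tau=i\la[H,O]\ra_n$ and $\la H\ra_n=M_n$.
Since $-[H,[H,r^2]]=(8/m)(H-V-rV'/2)$, one has the exact equation
\begin{equation}
\frac{d^2\sabs^n}{d\tau^2}=\frac{16K}{3}
\Big[M_n-{\rm Re}\,\big\la V+\tfrac12rV'\big\ra_n\Big].
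\label{virial}
\end{equation}
The mass of the observed meson appears with a coefficient which is independent
of the potential.

To evaluate the last term at short times we put $t=i\tau$. For a point source
the weight in $\la\dots\ra_n$ is $\psi_n(r)G(r,t)$, where $G$ is the kernel of
$e^{-tH}$ with one end at the origin. At fixed $r/\sqrt t$, perturbation theory
in $V$ gives $G$ as the free kernel, $\propto\exp(-mr^2/4t)$, times a series in
$\sqrt t$ with real coefficients. All integrals converge, because $1/r$ is
integrable. Finite distances do not contribute to any power of $t$: if a smooth
function vanishes near the origin, then so does every power of $H$ applied to
it. To leading order,
\begin{equation}
\la r^k\ra=\Big(\frac{4t}{m}\Big)^{k/2}
\frac{\Gamma(\frac{k+3}{2})}{\Gamma(\frac32)}\ ,\qquad
\la r^{k+2}\ra-\la r^k\ra\la r^2\ra=\frac{2kt}{m}\,\la r^k\ra .
\label{moments}
\end{equation}
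The dependence on the final state follows from the Wronskian relation
\begin{equation}
r^2\psi_0^2\,\Big(\frac{\psi_n}{\psi_0}\Big)'
=-m(M_n-M_0)\int_0^r dr'\,r'^2\,\psi_0\psi_n\ .
\label{wronski}
\end{equation}
It shows that, for any potential,
\begin{equation}
\frac{\psi_n(r)}{\psi_n(0)}=\frac{\psi_0(r)}{\psi_0(0)}
\Big[1-\frac m6(M_n-M_0)\,r^2+O(r^3)\Big].
\label{ratio}
\end{equation}
Equations (\ref{moments}) and (\ref{ratio}) give, again to leading order,
\begin{equation}
\la r^k\ra_n-\la r^k\ra_0=-\frac k3\,(M_n-M_0)\,t\,\la r^k\ra .
\label{diffk}
\end{equation}

Now $V+rV'/2=-\alpha_c/2r+V_0+3V_1r/2+\dots$, and
$\la1/r\ra=\sqrt{m/\pi t}$. The leading term $\la r^2\ra=6i\tau/m$ is
imaginary, so $\sabs^n$ and its first derivative vanish at $\tau=0$.
Integrating Eq.~(\ref{virial}) twice, we find that all $S$ states start with
the same cross section,
\begin{equation}
\sabs^n(\tau)=\frac{32}{9}\,K\alpha_c\sqrt{\frac{m}{2\pi}}\;\tau^{3/2}+O(\tau^2).
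\end{equation}
This growth is neither linear nor quadratic, and it depends on the potential.
In the difference between two states it cancels. By Eq.~(\ref{diffk}), the
difference of $\la V+rV'/2\ra$ is $-(\alpha_c/6)(M_n-M_0)\sqrt{mt/\pi}$, plus a
real multiple of $t$, plus $O(t^{3/2})$. The term linear in $t=i\tau$ has no
real part. Therefore
\begin{equation}
\sabs^n(\tau)-\sabs^0(\tau)=\frac83\,K\,(M_n-M_0)\,\tau^2
\left[1+\frac{4\alpha_c}{45}\sqrt{\frac{m\tau}{2\pi}}+O(\tau^{3/2})\right].
\label{split}
\end{equation}
The leading term has a simple meaning. A pair which ends as a $\psip$ leaves
the origin with an additional kinetic energy $\Delta M$, whatever the
potential, so that its squared relative velocity is larger by $4\Delta M/m$. In
the expansion model of Ref.~\cite{arleo}, by contrast, the difference is zero
until the pair has reached the size of the $\jpsi$.

Next we include multiple scattering. With $\epsilon=i/\gamma$, the term of
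${\cal A}_n$ with $j$ interactions is
\begin{equation}
\Big(-\frac12\Big)^j\!\!\int\limits_{0<l_1<\dots<l_j}\!\!\prod_i dl_i\,\rho(l_i)\;
e^{\epsilon M_nl_j}\,
\frac{\la n|\hat\sigma\,e^{-\epsilon(l_j-l_{j-1})H}\hat\sigma\cdots
\hat\sigma\,e^{-\epsilon l_1H}|\phi\ra}{\la n|\phi\ra}\ .
\label{dyson}
\end{equation}
We substitute $\vec r=\sqrt\epsilon\,\vec y$ at every vertex. The operator
$\epsilon H$ becomes
$-\nabla_y^2/m-\sqrt\epsilon\,\alpha_c/y+\epsilon V_0+\dots$, and each
$\hat\sigma$ supplies a factor $\epsilon$. Thus the term (\ref{dyson}) is
$\epsilon^j$ times a series in $\sqrt\epsilon$ with real coefficients. The final
state enters only through
$e^{\epsilon M_nl_j}\psi_n(\sqrt\epsilon\,y_j)/\psi_n(0)$. By
Eq.~(\ref{ratio}), this factor differs from the one for $n=0$ only at order
$\epsilon$. Hence the $j$-th term of ${\cal A}_n-{\cal A}_0$ starts at
$\epsilon^{j+1}$, while ${\cal A}_0=1+O(\epsilon)$. It follows that
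$\ln({\cal A}_n/{\cal A}_0)$ equals its single scattering value, plus a real
multiple of $\epsilon^3$, plus $O(\epsilon^{7/2})$. Since $\epsilon^3$ is
imaginary, we obtain to all orders in the density
\begin{equation}
\ln\frac{W_n}{W_0}=-\int_0^\infty dl\,\rho(l)
\big[\sabs^n(l/\gamma)-\sabs^0(l/\gamma)\big]+O(\gamma^{-7/2}).
\label{allorders}
\end{equation}
The same counting gives $W_0=1+O(\gamma^{-3/2})$. Within this accuracy
$S_n/S_0-1$ is therefore the average of Eq.~(\ref{allorders}) over the
production point.

This average needs no nuclear model. Let $P(\vec l\,)$ be the density of the
other nucleons at the displacement $\vec l$ from a nucleon chosen at random.
For an unpolarized target $P$ is isotropic, and $\int d^3l\,P=A-1$. Hence
\begin{equation}
\int_0^\infty dl\;l^{2+k}P(l)=\frac{A-1}{4\pi}\;\overline{d^{\,k}} .
\label{geom}
\end{equation}
The case $k=0$, which belongs to the $\tau^2$ law, counts the nucleons and is
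insensitive to radius, surface and deformation. Equations (\ref{def}),
(\ref{split}), (\ref{allorders}) and (\ref{geom}) together give
Eq.~(\ref{main}).

The oscillator $V=m\omega^2r^2/4$, which is solvable~\cite{kz}, provides an
independent check. We take a path of length $L$ at constant density and put
$\tau=L/\gamma$, $\Omega^2=\omega^2-2i\gamma\rho K$ and
$s=\tan(\Omega\tau)/\Omega$. A Gaussian $\exp(-m\lambda r^2/4)$, evolved with
Eq.~(\ref{evol}), takes at the origin the value
$[\cos\Omega\tau\,(1+i\lambda s)]^{-1}
[\cos\omega\tau+i(\lambda/\omega)\sin\omega\tau]^{-1/2}$.
The $\jpsi$ corresponds to $\lambda=\omega$, and the $\psip$ follows by applying
$1+(4\omega/3)\,\partial_\lambda$. The evolution operator is symmetric, so that
\begin{equation}
\frac{{\cal A}_1}{{\cal A}_0}=e^{2i\omega\tau}
\left[1-\frac{4i\omega s}{3(1+i\omega s)}
-\frac{2i}{3}\,e^{-i\omega\tau}\sin\omega\tau\right]
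=1-\frac{8\,\omega K\rho L^3}{9\gamma^2}+O(\gamma^{-3}).
\end{equation}
With $\Delta M=2\omega$ this agrees with Eqs.~(\ref{split}) and
(\ref{allorders}).

We now prove Eq.~(\ref{fbound}). In this paragraph and the next, brackets
denote averages with the weight $\psi_0^2$. A state $F\psi_0$ has the
excitation energy $\la|\nabla F|^2\ra/m\la F^2\ra$. The $P$-wave trial function
$F=z$ gives $m\Delta_\chi\le3/\la r^2\ra$, which is $f\le1$. For the lower bound
we write the true $1P$ state as $F=\sqrt3\,g(r)\,z/r$ with $\la g^2\ra=1$. The
function $(g-\la g\ra)\psi_0$ is an $S$ wave orthogonal to the $\jpsi$. Thus
\begin{equation}
\la g'^2+2g^2/r^2\ra=m\Delta_\chi\ ,\qquad
\la g'^2\ra\ge m\Delta M\,\big(1-\la g\ra^2\big).
\end{equation}
We multiply the second relation by $\Delta_\chi/\Delta M$ and subtract it from
the first. With $\theta=1-\Delta_\chi/\Delta M=2/p(p+1)$ the result is
\begin{equation}
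Q(g)\equiv\la\theta g'^2+2g^2/r^2\ra\le m\Delta_\chi\la g\ra^2 .
\label{Q1}
\end{equation}
Such a separation of radial and angular motion is known from estimates of
spectral gaps~\cite{bjm}. With the Schwarz inequality
$\la g\ra^2\le\la r^2\ra\la g^2/r^2\ra$ it gives $f\ge2/3$.

We can do better because $\psi_0$ does not increase with $r$. Indeed,
$(r^2\psi_0')'=m(V-M_0)r^2\psi_0$ is first negative and then positive, while
$r^2\psi_0'$ vanishes at both ends. The weight $\psi_0^2$ is therefore a
positive superposition of uniform spheres. In a sphere of radius $b$ the
function
\begin{equation}
h(r)=\frac{r^2-(2/p)\,b^{2-p}r^p}{2-6\theta}
\end{equation}
solves $-\theta\nabla^2h+2h/r^2=1$ with $h'(b)=0$ (for $p=2$ one takes the
limit). Partial integration gives
$\la g\ra_b=\la\theta g'h'+2gh/r^2\ra_b$ and $Q_b(h)=\la h\ra_b$. Using
$2-6\theta=2(p+3)(p-2)/p(p+1)$ one finds
\begin{equation}
\la h\ra_b=c\,\la r^2\ra_b\ ,\qquad c=\frac{(p+1)(p+5)}{2(p+3)^2}\ .
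\end{equation}
The Schwarz inequality for the form $Q_b$ yields
$\la g\ra_b^2\le c\la r^2\ra_bQ_b(g)$. A second Schwarz inequality, for the
superposition over $b$, yields $\la g\ra^2\le c\la r^2\ra Q(g)$. Together with
Eq.~(\ref{Q1}) this gives $1\le c\,m\Delta_\chi\la r^2\ra=3cf$, which completes
the proof of Eq.~(\ref{fbound}).

For the $\psip$ the masses provide an upper limit. We use the standard dipole
sum rule for radial integrals,
$\sum_k(M_{k\ell'}-M_{n\ell})\la k\ell'|r|n\ell\ra^2
=[1+\ell'(\ell'+1)-\ell(\ell+1)]/m$.
Let $\delta_1=M_{2S}-M_{1P}$, $\delta_2=M_{2P}-M_{2S}$ and
$D_n=\la1P|r|n\ra$. The sum over the transitions $1P\to S$ gives
$\delta_1D_1^2\le\Delta_\chi D_0^2-1/m\le(3f-1)/m$. The sum over $2S\to P$ and
completeness give $\la1|r^2|1\ra\le D_1^2+(3/m+\delta_1D_1^2)/\delta_2$. Hence
\begin{equation}
\frac{\stot^{\psip N}}{\stot^{\jpsi N}}\le\frac{\Delta_\chi}{3f}
\left[\frac{3f-1}{\delta_1}+\frac{3f+2}{\delta_2}\right].
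\end{equation}
If the $2P$ level is placed at $3.90$~GeV, the right-hand side lies between
$5.2$ and $5.3$ for all allowed $f$. The ratio found in Ref.~\cite{hhk} is
$3.8\pm1.3$.

Next we discuss the formation time. Inserting all $S$ states into
Eq.~(\ref{sabs}), we obtain the generalization of Eq.~(\ref{two}),
\begin{equation}
\sabs^n(\tau)=\sum_{k\ne n}w_k\big[1-\cos(M_k-M_n)\tau\big],
\qquad w_k=-\sigma_{nk}\,\frac{\psi_k(0)}{\psi_n(0)}\ ,
\end{equation}
with the two sum rules
\begin{equation}
\sum_{k\neq n}w_k=\sigma_{nn}\ ,\qquad \sum_{k\neq n}w_k\,(M_k-M_n)=4K .
\label{rules}
\end{equation}
The first one says that $\hat\sigma\psi_n$ vanishes at the origin. It is the
color transparency sum rule~\cite{fgms} and has already been used in the form
of $\sabs^n$. The second one is the value at the origin of
$(H-M_n)\hat\sigma\psi_n=-4K(1+\vec r_T\cdot\nabla)\psi_n$. This function lies
in the domain of $H$, and $\sum_k\psi_k(0)^2/M_k^2$ is finite. The sums
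therefore converge absolutely by the Schwarz inequality, and we may integrate
term by term with
$\int_0^\infty d\tau\,(1-\cos\omega\tau)/\tau^2=\pi|\omega|/2$. For the $\jpsi$
all mass differences are positive, and
\begin{equation}
\int_0^\infty\frac{d\tau}{\tau^2}\,\sabs^{\jpsi}(\tau)=2\pi K
=\frac{\pi\Delta_\chi}{f}\,\stot^{\jpsi N}.
\label{area1}
\end{equation}
Since $\int_0^\infty d\gamma\,\sabs(l/\gamma)=l\int_0^\infty d\tau\,\sabs/\tau^2$,
Eq.~(\ref{geom}) with $k=-1$ turns this into Eq.~(\ref{area}), as an equality
at first order in the density.

Equation (\ref{area1}) suggests a definition which is not tied to any shape of
$\sabs(\tau)$. We call $\tau_f$ the time at which a sudden step from zero to
$\stot$ would have to occur in order to give the same area under the first
order suppression curve. Then $\stot/\tau_f$ equals the integral
(\ref{area1}), and
\begin{equation}
\tau_f^{\jpsi}=\frac{f}{\pi\Delta_\chi}=0.114\mbox{--}0.147~{\rm fm}/c .
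\label{tauf}
\end{equation}
The time dependent part of Eq.~(\ref{two}) gives $2/\pi\Delta M=0.213$~fm/$c$
with the same definition. The true time is thus only $0.54$--$0.69$ of the two
channel value, for every potential which reproduces the two splittings. On the
scale of Ref.~\cite{hhk}, $\tau_{1/2}=0.6$~fm/$c$ is replaced by
$0.34$--$0.44$~fm/$c$ if one uses a single cosine of the correct area.

For the $\psip$ the term $k=0$ has a negative frequency, and the integral
becomes $2\pi K+\pi w_0\Delta M$. By Eq.~(\ref{wronski}) the ratio
$\psi_1/\psi_0$ is monotonic, which implies $w_0=|\sigma_{01}|/R>0$ with
$R=|\psi_1(0)/\psi_0(0)|$. We find
\begin{equation}
\frac{\tau_f^{\psip}}{\tau_f^{\jpsi}}
=\frac{\stot^{\psip N}}{\stot^{\jpsi N}}
\left[1+\frac{\Delta M\,|\sigma_{01}|}{2KR}\right]^{-1}.
\end{equation}
For the oscillator both the ratio of cross sections and the bracket equal
$7/3$, so the times coincide. This equality is special. For $H=p^2+r$ one has
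$M_0=2.338$, $M_1=4.088$, $R=1$, $\la n|r^2|n\ra=8M_n^2/15$ and
$|\la0|r^2|1\ra|=24/\Delta M^4$~\cite{airy}. The cross sections then differ by
a factor $3.06$ and the formation times by a factor $1.23$.

It remains to prove Eq.~(\ref{area}) to all orders in the density. We use
analyticity in the way known from the bounds of Bode and Rozanov on
absorbers~\cite{bode}. Let $\phi\ge0$ be a smooth spherical wave packet of
finite range. For a path which leaves the nucleus at $l=L$,
\begin{equation}
{\cal A}_0=\frac{1}{\la0|\phi\ra}\,\la0|\,{\cal P}\exp\Big\{-\int_0^Ldl\,
\big[\epsilon\,(H-M_0)+\tfrac12\rho(l)\,\hat\sigma\big]\Big\}|\phi\ra .
\end{equation}
Both $H-M_0$ and $\hat\sigma$ are nonnegative. For ${\rm Re}\,\epsilon\ge0$ the
ordered exponential therefore has norm at most one. It follows that
$B(\gamma)={\cal A}_0(\gamma)/{\cal A}_0(\infty)$ is bounded and analytic for
${\rm Im}\,\gamma>0$. On the real axis $B(-\gamma)=B(\gamma)^*$. We expand
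twice in $\epsilon$ and let one factor $H-M_0$ act to the left and one to the
right in the remainder. This gives $B=1-a\epsilon+O(\epsilon^2)$ with the real
coefficient
\begin{equation}
a=\int_0^Ldl\;
\frac{\la0|e^{-\hat\sigma T_+/2}\,(H-M_0)\,e^{-\hat\sigma T_-/2}|\phi\ra}
{\la0|e^{-\hat\sigma(T_++T_-)/2}|\phi\ra}\ ,
\end{equation}
where $T_+(l)$ and $T_-(l)$ are the nuclear thicknesses ahead of and behind the
point $l$. In particular $\ln|B|=O(\gamma^{-2})$ on the real axis. A bounded
analytic function in the upper half plane obeys the Poisson inequality
\begin{equation}
\ln|B(iy)|\le\frac y\pi\int_{-\infty}^\infty d\gamma\,
\frac{\ln|B(\gamma)|}{\gamma^2+y^2}\ .
\end{equation}
We multiply by $y$ and let $y\to\infty$. The left side tends to $-a$, and hence
\begin{equation}
\int_0^\infty d\gamma\,\ln\frac{W_0(\infty)}{W_0(\gamma)}\le\pi a .
\end{equation}
By the concavity of the logarithm, $\ln[S_0(\infty)/S_0(\gamma)]$ does not
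exceed the average of this integrand over the production point, taken with the
weight $W_0(\infty)$. Now let $\phi$ shrink to a point. The weight tends to
one. The function $(H-M_0)e^{-\hat\sigma T_+/2}\psi_0$ is continuous and equals
$2KT_+\psi_0(0)$ at the origin, so that $a\to2K\int dl\,l\rho(l)$. With
Eqs.~(\ref{geom}) and (\ref{def}) we arrive at Eq.~(\ref{area}).

We turn to the data. Numerically, the leading term of Eq.~(\ref{main}) reads
\begin{equation}
1-\frac{S_\psip}{S_\jpsi}\simeq0.0688\,\frac{A-1}{\gamma^2}\;
\frac{\stot^{\jpsi N}}{f\cdot1~{\rm mb}}\ .
\label{number}
\end{equation}
The coefficient of $1/\gamma^2$ measures the total cross section, although the
$\jpsi$ is formed outside the nucleus. Any factor which is common to both
mesons and independent of the production point cancels. For tungsten at
$\gamma=15$, with $\alpha_c=0.5$, $m=1.5$~GeV and $d\simeq6.7$~fm, the Coulomb
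correction in Eq.~(\ref{main}) is $+3\%$. Among the next terms, the linear part
of the potential contributes $-(16/35)V_1\tau^{3/2}/\sqrt{2\pi m}$ to the
bracket of Eq.~(\ref{split}), as follows from Eq.~(\ref{diffk}) with $k=1$.
This is about $-10\%$ for $V_1=0.18$~GeV$^2$.

The final E866 results~\cite{e866} are given as exponents $\alpha_\psi$ in
$\sigma_{pA}\propto A^{\alpha_\psi}$, obtained from W and Be. For $x_F<0.25$,
$\alpha_\jpsi$ is constant with the mean value $0.954$. Table~\ref{tab} lists
$\Delta\alpha=0.954-\alpha_\psip$ with its error $e$. We take
$C\propto s_{\psi N}^{0.2}$ as in Ref.~\cite{hhk} and quote cross sections at
$\sqrt{s_{\psi N}}=10$~GeV. Equation (\ref{number}) then becomes
$\Delta\alpha=u\,\stot^{\jpsi N}/f$, with $u$ given in the table. The weighted
sums are $\sum u\Delta\alpha/e^2=6.27$~mb$^{-1}$ and
$\sum u^2/e^2=2.12$~mb$^{-2}$, so that
\begin{equation}
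\stot^{\jpsi N}/f=3.0\pm0.7~{\rm mb},\qquad \chi^2/{\rm dof}=6.8/6 .
\label{value}
\end{equation}
This is compatible with Ref.~\cite{hhk}, but it is only a leading order
estimate and we do not claim a more accurate value. Feed-down has not been
corrected for. With the fractions of Ref.~\cite{hhk} it dilutes the effect by a
factor between $0.6$ and $0.9$, if the suppression of the $\chi_c$ lies between
those of the $\jpsi$ and the $\psip$. Moreover, the data do not establish the
$1/\gamma^2$ law. If a constant is added to $\Delta\alpha$, as comovers might
require, Eq.~(\ref{value}) changes to $0.4\pm1.3$~mb. The recent LHCb double
ratio for argon, $0.893\pm0.066\pm0.020$ in a bin which covers
$\gamma\simeq6$--$16$~\cite{lhcb}, is of the size expected from
Eqs.~(\ref{number}) and (\ref{value}), namely $0.92$ at $\gamma=10$. A
determination of $\stot^{\jpsi N}$ calls for ratios accurate to about $1\%$ at
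several values of $\gamma\gtrsim15$.

In summary, the two channel formula has been replaced by relations which
include all channels and do not refer to a particular potential. The relative
suppression of $\psip$ and $\jpsi$ approaches $(A-1)/\gamma^2$ times a
coefficient which determines $\stot^{\jpsi N}$, and the area under the $\jpsi$
suppression curve fixes the formation time. The following assumptions and
limitations remain:
\begin{itemize}
\item The pair is color neutral, nonrelativistic and bound by a local
potential. Gluonic components and open charm channels are not included. Using
spin averaged $S$ levels would raise $\Delta M\Delta_\chi$ by $10\%$.
\item The dipole cross section is proportional to $r_T^2$, which corresponds to
the $\la r^2\ra$ law of Ref.~\cite{hhk}.
\item The source is pointlike. For a small Gaussian source
$\exp(-r^2/r_0^2)$, $t$ is replaced by $t+\beta$ in Eq.~(\ref{moments}), with
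$\beta=mr_0^2/4$. The leading term of Eq.~(\ref{split}) then contains
$\tau^2-\beta^2$. This adds a constant to Eq.~(\ref{main}) and leaves the
leading coefficient of $1/\gamma^2$ unchanged.
\item An additional absorption $\sigma_c$ common to all states cancels in
$W_1/W_0$, but reweights the production points. In a uniform sphere of radius
$R_A$ the path length has the moments $3(2R_A)^k/(k+1)(k+3)$, and $A-1$ acquires
the factor $1-(87/140)\sigma_c\rho R_A+\dots$. For tungsten and
$\sigma_c=2.7$~mb this is about $0.83$.
\item Equation (\ref{main}) is an asymptotic expansion, valid to all orders of
the multiple scattering series. We have not bounded its remainder at finite
$\gamma$, and at the lowest E866 energy the neglected terms may amount to some
tens of percent. Equations (\ref{area}), (\ref{fbound}) and (\ref{tauf}) are
exact consequences of Eq.~(\ref{evol}). In Eq.~(\ref{area}), $\gamma$ is treated
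as a parameter of that equation down to zero.
\end{itemize}
The first assumptions should be better satisfied for bottomonium. There
Eq.~(\ref{split}) offers a test without any parameter: for direct production at
equal and large $\gamma$, the ratio $(1-S_{3S}/S_{1S})/(1-S_{2S}/S_{1S})$ must
approach $(M_{3S}-M_{1S})/(M_{2S}-M_{1S})=1.59$.

\begin{table}[h]
\begin{tabular}{c|ccc}
$x_F$ & $\gamma$ & $u$ [$10^{-3}$/mb] & $\Delta\alpha$ [$10^{-3}$]\\
\hline
$-0.065$ & 14.7 & 18.4 & $25\pm24$\\
$-0.019$ & 18.6 & 11.9 & $36\pm14$\\
$0.027$  & 23.6 & 7.8  & $23\pm11$\\
$0.075$  & 29.9 & 5.0  & $22\pm11$\\
$0.124$  & 37.2 & 3.4  & $23\pm12$\\
$0.173$  & 45.3 & 2.4  & $41\pm18$\\
$0.223$  & 54.7 & 1.7  & $14\pm22$
\end{tabular}
\caption{Input for Eq.~(\ref{value}), taken from Table~I of Ref.~\cite{e866}.
The Lorentz factor of the $\psip$ is $\gamma=\cosh(y_{\rm cm}+3.72)$, and
$u=0.0688\,(184-9)\,(s_{\psi N}/100~{\rm GeV}^2)^{0.2}/[\gamma^2\ln(184/9)]$
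per mb, with $s_{\psi N}=(10.5+5.81\gamma)$~GeV$^2$. The relative systematic
error of $0.003$ in $\Delta\alpha$ is not included. It corresponds to
$\pm0.3$~mb in Eq.~(\ref{value}).}
\label{tab}
\end{table}

\end{document}
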